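# How Much Einstein-Podolsky-Rosen Steering Forces Bell Nonlocality

Claude

*Autonomous unpublished manuscript*

**Steering is weaker than Bell nonlocality, yet sufficiently robust steering implies it. Chen *et al.* proved that a state is Bell nonlocal if it stays steerable after the trusted qubit is depolarized to visibility $1/\sqrt3\approx0.577$. Here we raise this visibility to $2/3$, and then prove that a strictly larger universal constant works. For Bell-diagonal states the best constant is exactly $K_G(3)/2\approx0.722$, where $K_G(3)$ is the Grothendieck constant of order three. For general two-qubit states it is strictly smaller. We also extend the criterion to a trusted system of any dimension $d$: a steering robustness above $2\sqrt{d\ln d}$ implies Bell nonlocality, and this threshold is optimal up to a constant factor.**

The argument of Einstein, Podolsky and Rosen (EPR) [1] drew two lasting responses. Schrödinger observed that one party can steer the state of another [2]. Bell showed that quantum correlations can escape every local hidden variable (LHV) model [3]. Wiseman, Jones and Doherty later defined steering as the failure of local hidden state (LHS) models, and showed that some steerable states are Bell local [4].

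It is natural to ask how large this gap can be. A Bell violation bounds the amount of steering from below [5]. In the opposite direction, Chen, Ren, Chen, Ye and Pati considered the map

$$\tau_{AB}\mapsto\rho_{AB}=\mu\,\tau_{AB}+(1-\mu)\,\tau_A\otimes\frac{\mathbb 1}{2}.\tag1$$

For two qubits and $\mu=1/\sqrt3$, they proved that steerability of $\rho_{AB}$ implies Bell nonlocality of $\tau_{AB}$ [6]. A sequel allowed a qudit for Alice and biased noise, still with $\mu\le1/\sqrt3$, and asked for criteria in higher dimensions [7]. To our knowledge the constant has not been improved since. Related work gives incompatible measurements that violate no Bell inequality [8], and steering violations that grow with the dimension [9].

In this work we confine the best constant in Eq. (1) to the interval $(2/3,\,0.7227)$ and determine it for Bell-diagonal states. We then find the optimal order of the threshold in every dimension.

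## Results

**Bell nonlocality follows from steering at visibility 2/3 and beyond.** Let Alice perform finitely many measurements $x$, projective or not, with outcomes $a$, on a system of any dimension. Bob's unnormalized conditional states $\tau_{a|x}$ form an *assemblage*. It is *unsteerable* if $\tau_{a|x}=\mathbb E[q(a|x,\xi)\rho_\xi]$ for some random variable $\xi$, response probabilities $q$ and states $\rho_\xi$. It is *local* if its statistics have an LHV model for every finite set of projective measurements of Bob. A state is steerable, or Bell nonlocal, if one of its assemblages is. Below, $dn$ is the uniform probability measure on the unit sphere.

**Theorem 1.** *There is a universal $\delta>0$ with the following property. Let Bob hold a qubit and let $\mu\le2/3+\delta$. If $\rho_{AB}$ in Eq. (1) is steerable from Alice to Bob, then $\tau_{AB}$ is Bell nonlocal, with the same measurements for Alice.*

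**Proof.** We show that the image of a local assemblage is unsteerable. Write $\tau_{a|x}=p_{a|x}(\mathbb 1+v_{a|x}\cdot\vec\sigma)/2$. The hidden variable can be taken to be a pair $(\alpha,b)$, where $\alpha_x$ is Alice's answer to $x$ and $b(n)\in[-1,1]$ is Bob's mean answer along $n$ (see **Methods**). Then $\Pr(\alpha_x=a)=p_{a|x}$ and

$$\mathbb E[\,b(n)\mid\alpha_x=a\,]=v_{a|x}\cdot n\quad\text{for almost every }n.\tag2$$

Define

$$r(b)=3\int n\,b(n)\,dn.\tag3$$

Since $3\int nn^T dn$ is the identity, $\mathbb E[r(b)\mid\alpha_x=a]=v_{a|x}$. For every unit vector $u$ we have $u\cdot r(b)\le3\int|u\cdot n|\,dn=3/2$, with equality only if $b(n)=\operatorname{sgn}(u\cdot n)$ almost everywhere. For $\mu\le2/3$, the operators $(\mathbb 1+\mu\,r(b)\cdot\vec\sigma)/2$ are therefore states, and they form an LHS model for the image. The step beyond $2/3$ needs a different argument, given in **Methods**. ∎

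*Remark 1.* Averages of the type (3) are familiar from geometric Bell inequalities [10]. Finitely many directions already give a gain. If $M^{-1}\sum_{k=1}^Mn_kn_k^T$ is one third of the identity, the same proof gives $\mu=1/(3C_M)$, where $C_M=\max_{|u|=1}M^{-1}\sum_k|u\cdot n_k|$ is the steering bound of Ref. [11]. Three orthogonal axes give the constant of Ref. [6]. The six icosahedral axes give $0.618$, and the ten dodecahedral axes give $0.636$.

*Remark 2.* No linear rule $r=\int w(n)b(n)\,d\pi(n)$ passes $2/3$. Reproducing all Bloch vectors requires $\int w\,n^Td\pi$ to be the identity, so $\int|w|\,d\pi\ge3$. Hence $\max_b|r|\ge\iint|u\cdot w|\,d\pi\,du\ge3/2$. This number is the projection constant of three-dimensional Euclidean space [12]. Theorem 1 shows that it is not the true limit.

*Example 1.* Let the parties share a singlet, and let Alice's detector have efficiency $\eta$. Set $A(n)=0$ when it does not click. Any LHS model with click rate $\eta$ obeys

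$$-\int\langle A(n)\,n\cdot\vec\sigma\rangle\,dn\le\int_{1-\eta}^1s\,ds=\eta(1-\eta/2).$$

The image under Eq. (1) gives the value $\mu\eta$. The constant $1/\sqrt3$ thus certifies nonlocality for $\eta>0.845$, while $2/3$ certifies it for $\eta>2/3$. This matches the threshold of the $I_{3322}$ inequality and beats the CHSH threshold $1/\sqrt2$ [13].

**The Grothendieck constant gives the optimal visibility for Bell-diagonal states.** In this part both parties hold qubits and measure projectively. We use the theorem of Acín, Gisin and Toner [14]: the correlations $V\,x\cdot y$, for unit vectors $x,y\in\mathbb R^3$ and $V\ge0$, are local exactly when $V\le1/K_G(3)$. The best bounds reported in Ref. [15], due to Pokutta, give $1.4443<K_G(3)<1.4453$.

**Theorem 2.** *(a) Let $\tau_{AB}$ be any two-qubit state, with correlation matrix $T_{ij}=\langle\sigma_i\otimes\sigma_j\rangle$. If the state with maximally mixed marginals and correlation matrix $\frac12K_G(3)\,T$ is steerable, then $\tau_{AB}$ is Bell nonlocal. In particular, for Bell-diagonal states the criterion (1) holds with $\mu=K_G(3)/2$, and with no larger $\mu$.*

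*(b) There is a Bell local two-qubit state whose image under Eq. (1) is steerable for some $\mu<K_G(3)/2$.*

**Proof.** Suppose that $\tau_{AB}$ is local and $T\ne0$. Let the parties share a uniformly random rotation $O$. On inputs $x$ and $y$, Alice measures along $TOx/|TOx|$ and Bob along $Oy$. The resulting correlation is local and equals

$$y\cdot\mathbb E\,\frac{O^TT^TTOx}{|TOx|}.$$

The averaged vector is invariant under rotations about $x$. It is therefore parallel to $x$, with coefficient $\mathbb E|TOx|$. By Ref. [14],

$$\int|Tn|\,dn\le\frac1{K_G(3)}.\tag4$$

Put $S=\frac12K_G(3)T$. Equation (4) and the singular value decomposition give $2\int|S^Tn|\,dn\le1$, so the LHS model of Ref. [16] applies. With probability $2|S^Tn|\,dn$, Bob receives the Bloch vector $S^Tn/|S^Tn|$ and Alice answers $\operatorname{sgn}(x\cdot n)$. With the remaining probability both outputs are random. The marginals vanish, and the correlation vector is $2\int\operatorname{sgn}(x\cdot n)S^Tn\,dn=S^Tx$, as required.

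The Werner state of visibility $1/K_G(3)$ is local [14], and its image is steerable whenever $\mu/K_G(3)>1/2$ [4]. This proves (a). Part (b) is proved in **Methods**. ∎

*Remark 3.* The best constant $\mu^*$ for all two-qubit states thus satisfies

$$\frac23<\mu^*<\frac{K_G(3)}2<0.7227.$$

If the steering inequality contains only correlators, as in Ref. [11], part (a) allows $\mu=K_G(3)/2$ for every two-qubit state.

**In dimension $d$ the threshold is of order $\sqrt{d\ln d}$.** For a larger trusted system we allow the noise to be any unsteerable assemblage.

**Theorem 3.** *Let Bob's system have dimension $d\ge2$.*

*(a) Put $\mu=1/(1+2\sqrt{d\ln d})$. For every local assemblage $\tau_{a|x}$ there is an unsteerable assemblage $\tau'_{a|x}$ such that $\mu\tau_{a|x}+(1-\mu)\tau'_{a|x}$ is unsteerable.*

*(b) There is an absolute constant $C$ such that, for all large $d$, some assemblage $\tau_{a|x}$ has both of the following properties. It has one LHV model for all generalized measurements (POVMs) of Bob. The mixture $\mu\tau_{a|x}+(1-\mu)\tau'_{a|x}$ is steerable for every assemblage $\tau'_{a|x}$ and every $\mu>C/\sqrt{d\ln d}$.*

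**Proof.** (a) Let $p(k|U)$ be Bob's response, for a given hidden variable, to the basis $|u_k\rangle=U|k\rangle$. In place of Eq. (3) we use the inversion formula of random-basis tomography [17],

$$R=(d+1)\int\sum_kp(k|U)\,|u_k\rangle\langle u_k|\,dU-\mathbb 1 ,\tag5$$

with Haar measure $dU$. Clearly $\operatorname{tr}R=1$. The identity

$$(d+1)\int\sum_k\langle u_k|X|u_k\rangle\,|u_k\rangle\langle u_k|\,dU=X+(\operatorname{tr}X)\mathbb 1$$

gives $\tau_{a|x}=\mathbb E[1_{\alpha_x=a}R]$. In **Methods** we verify that the positive part of $R$ obeys

$$\operatorname{tr}R_+\le1+s,\qquad s=2\sqrt{d\ln d}.\tag6$$

Adding the same multiple of $\mathbb 1$ to the positive and negative parts, we can write $R=(1+s)\rho-s\rho'$ with states $\rho,\rho'$. Take $\tau'_{a|x}=\mathbb E[1_{\alpha_x=a}\rho']$. The mixture then equals $\mathbb E[1_{\alpha_x=a}\rho]$, which is unsteerable.

(b) Let $N=\lceil\sqrt{d\ln d}\,\rceil$. By passing to a subspace of dimension $N\lfloor d/N\rfloor$ and renaming its dimension, we may assume that $N$ divides $d$ and that $d\ln d\le N^2\le4d\ln d$. Choose $N$ random projective measurements $\{\Pi_{a|x}\}$, each with $N$ outcomes of rank $d/N$, and set

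$$\tau_{a|x}=\varepsilon\,\frac{\Pi_{a|x}}d+(1-\varepsilon)\,\frac{\mathbb 1}{Nd}.\tag7$$

Alice prepares this assemblage by measuring $\Pi_{a|x}^T$ on an isotropic state of visibility $\varepsilon$.

In **Methods** we show that, for a suitable choice of the measurements and absolute constants $C_1,\varepsilon>0$, the assemblage (7) is local for all POVMs and $\|\sum_x\Pi_{\alpha_x|x}\|\le2C_1$ for every list $\alpha$. The functional $\sum_{a,x}\operatorname{tr}(\Pi_{a|x}\rho_{a|x})$ is therefore at most $2C_1$ on unsteerable assemblages. On the mixture it is at least $\mu\varepsilon N$. ∎

*Remark 4.* The steering robustness [18] is the least $s$ for which $(\tau+s\tau')/(1+s)$ is unsteerable for some assemblage $\tau'$. Theorem 3 says that its supremum over local assemblages is $\Theta(\sqrt{d\ln d})$. A maximally entangled state reaches at least order $d/\ln d$, by the bound in Ref. [4]. So a wide range of steering violations certifies Bell nonlocality.

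## Discussion

We have improved the criterion of Refs. [6,7] for qubits and extended it, with the optimal order, to every dimension. The explicit constant for arbitrary qubit assemblages is $2/3$. The further gain $\delta$ comes from a compactness argument, so we have no numerical value for it, and $\mu^*$ remains undetermined.

Theorem 3(b) concerns a fixed family of measurements for Alice. It is open whether states that are local for all her measurements can be as steerable. Finally, these criteria infer a property of the source from a test in which Bob's device is trusted. They do not replace a loophole-free Bell experiment.

## Methods

**Models with a continuum of settings.** Let $\mathcal B$ be the unit ball of $L^\infty$ on the sphere. It is compact and metrizable in the weak\* topology. Cut the sphere into small cells, take an LHV model for one direction per cell, and extend Bob's answers to step functions. As the cells shrink, a subsequence of the laws of $(\alpha,b)$ converges. The limit satisfies Eq. (2), understood after integration against any integrable function of $n$. The same construction applies to Alice's directions and to bases labelled by unitaries.

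Conversely, averaging such responses over small caps gives a model for any finite set of directions, with an error that vanishes with the caps. This suffices because the local set is closed.

**Proof of Theorem 1 beyond 2/3.** Write $B_R$ for the ball of radius $R$ in $\mathbb R^3$, and $m$ for Bob's Bloch vector in $\tau_{AB}$.

*Step 1: test functions.* The image of an assemblage is unsteerable if some probability measure $\nu$ on $B_{1/\mu}$ satisfies

$$\sum_ap_{a|x}\,\varphi(v_{a|x})\le\int\varphi\,d\nu\tag8$$

for all $x$ and all convex $\varphi$. This is Blackwell's criterion [19]. Indeed, the masses and first moments of decompositions $\nu=\sum_a\nu_a$ form a compact convex set. Its support function is the integral of a maximum of affine functions. By Eq. (8) the set contains $(p_{a|x},p_{a|x}v_{a|x})_a$, and such a decomposition defines Alice's response.

Let $\mathcal F$ be the compact set of convex, $24$-Lipschitz functions on $B_{3/2}$ with $\varphi\ge0=\varphi(0)$ and mean $1$ on the boundary sphere. If $\nu$ lies in $B_{3/2}$ and has barycenter $m$, it suffices to test Eq. (8) on $\mathcal F$.

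To see this, take a violating $\varphi$ and subtract an affine function so that $\varphi\ge0=\varphi(0)$. Replace it by the maximum of $0$ and supporting affine functions at the points $v_{a|x}$. It still violates Eq. (8). A supporting function with gradient $f$ is at least $f\cdot r-|f|$, since $|v_{a|x}|\le1$. The boundary mean is therefore at least $|f|\int(\frac32n_z-1)_+dn=|f|/24$. Normalizing gives an element of $\mathcal F$.

For $r\in B_{3/2}$ put $\theta(r)=1-2|r|/3$. Let $S_r$ be the measure with mass $1-\theta(r)$ at $3r/(2|r|)$ and mass $\theta(r)$ spread uniformly over the boundary. It has barycenter $r$, and convexity gives

$$\int\varphi\,dS_r\ge\varphi(r)+\theta(r)\qquad(\varphi\in\mathcal F).\tag9$$

*Step 2: a strict gap.* Let $\mathcal M$ be the set of laws $\Gamma$ of pairs $(v,b)\in B_1\times\mathcal B$ such that

$$\mathbb E\Big[g(v)\int h(n)\big(b(n)-v\cdot n\big)dn\Big]=0$$

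for all continuous $g$ and integrable $h$. This set is weakly compact. Each setting $x$ of a local assemblage gives an element of $\mathcal M$, namely the law of $(v_{\alpha_x|x},b)$. All settings share the same law $P$ of $b$. Let $\mathcal M(P)$ denote the elements with this marginal, and put $m=\mathbb E_Pr(b)$. Since $v=\mathbb E[r(b)\mid v]$, Jensen's inequality gives $\mathbb E_\Gamma\varphi(v)\le\mathbb E_P\varphi(r(b))$.

We claim that whenever $\mathcal M(P)$ is nonempty, there are $\gamma>0$ and a probability measure $\nu$ on $B_{3/2}$ with barycenter $m$ such that

$$\mathbb E_\Gamma\varphi(v)\le\int\varphi\,d\nu-\gamma\qquad\text{for all }\Gamma\in\mathcal M(P),\ \varphi\in\mathcal F.\tag{10}$$

If $|r(b)|<3/2$ with positive probability, take $\nu=\mathbb E_PS_{r(b)}$ and use Eq. (9).

Otherwise $b(n)=\operatorname{sgn}(u\cdot n)$ and $r(b)=3u/2$ for a random unit vector $u$. Let $\kappa_v$ be the conditional law of $u$ given $v$. The kernel $\operatorname{sgn}(u\cdot n)$ has a nonzero eigenvalue on the spherical harmonics of each odd degree $l$, namely $[P_{l-1}(0)-P_{l+1}(0)]/(2l+1)$ in terms of Legendre polynomials. It maps $2v\cdot u$ to $v\cdot n$. So the odd part of $\kappa_v$ is $2v\cdot u\,du$, and

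$$\kappa_v=4(v\cdot u)_+\,du+\kappa_v^0\tag{11}$$

with $\kappa_v^0$ even. The first term is the density in the model of Gisin and Gisin [20]. The measure $\kappa_v^0$ is nonnegative, because it is even and equals $\kappa_v$ on $\{v\cdot u\le0\}$.

Call $(\Gamma,\varphi)$ *critical* if Jensen's inequality is an equality. For a critical pair and almost every $v$, the function $\varphi$ agrees on $\frac32\operatorname{supp}\kappa_v$ with a supporting affine function $\varphi_v$ at $v$. We take $\varphi_0=0$. If $v\ne0$, Eq. (11) and convexity give $\varphi=\varphi_v$ on the half-ball $\{v\cdot r\ge0\}$. Since $\varphi\ge0=\varphi(0)$, we get $\varphi_v(r)=c_v\,v\cdot r$ with $c_v\ge0$.

Suppose the critical pair has $\mathbb E_\Gamma\varphi(v)>0$. Then $c_{v_0}>0$ for one such $v_0\neq0$. Put $e=v_0/|v_0|$. Half-balls that overlap in an open set carry the same linear function, so $v\in\mathbb Re$ almost surely. There are two cases:

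- If $v\cdot e>0$, then $\varphi_v<0\le\varphi$ on $\{e\cdot r<0\}$.
- If $v\cdot e\le0$, then $\varphi_v\le0<\varphi$ on $\{e\cdot r>0\}$.

In both cases $\kappa_v^0$ misses an open hemisphere. Being even, it lives on the equator $e\cdot u=0$. The absolutely continuous part of the law of $u$ therefore has even part $2\,\mathbb E|v|\;|e\cdot u|\,du\neq0$. Consequently **the axis $\pm e$ depends only on $P$**.

If a critical pair of positive value exists, let $\nu_1$ be the mixture of $S_e$ and $S_{-e}$ with barycenter $m$. Otherwise let $\nu_1=S_m$. Let $\nu_0$ be the law of $r(b)$, and put

$$G_i(\Gamma,\varphi)=\int\varphi\,d\nu_i-\mathbb E_\Gamma\varphi(v).$$

Both functions are continuous on the compact set $\mathcal M(P)\times\mathcal F$, and $G_0\ge0$. Where $G_0=0$, Eq. (9) gives $G_1\ge1/3$: either $\mathbb E_\Gamma\varphi(v)=0$, or $v$ lies in the segment $[-e,e]$. Thus $G_0$ has a positive lower bound on $\{G_1\le1/6\}$. For small $\lambda>0$ the function $(1-\lambda)G_0+\lambda G_1$ is then positive everywhere. This proves Eq. (10) with $\nu=(1-\lambda)\nu_0+\lambda\nu_1$.

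*Step 3: uniformity.* Suppose that no $\delta$ works. Then there are local assemblages with steerable images at visibilities $\mu_k\downarrow2/3$. Along a subsequence their laws $P_k$ converge to some $P$, their Bloch vectors $m_k$ converge to $m$, and $\mathcal M(P)$ is nonempty.

Take $\nu$ and $\gamma<1$ from Eq. (10), and set $s=\gamma/120$. Let $\nu^{(k)}$ be the image of $\nu$ under $w\mapsto m_k+(1-s)(w-m)$. It has barycenter $m_k$. Its support has radius at most $3/2-s/2+|m_k-m|$, which is below $1/\mu_k$ for large $k$. Each point moves by at most $5s/2+|m_k-m|$.

By Step 1 there are $\Gamma_k\in\mathcal M(P_k)$ and $\varphi_k\in\mathcal F$ with

$$\mathbb E_{\Gamma_k}\varphi_k(v)>\int\varphi_k\,d\nu^{(k)}\ge\int\varphi_k\,d\nu-\frac\gamma2-24|m_k-m|.$$

A limit point of $(\Gamma_k,\varphi_k)$ contradicts Eq. (10). ∎

**Proof of Theorem 2(b).** We add marginals to a local model without changing its correlations, adapting the sign-flip idea of Ref. [21]. Let $V=1/K_G(3)$, and take a model $(A,B)\in\mathcal B\times\mathcal B$ for the correlations $V\,x\cdot y$. By averaging, make it invariant under joint rotations, exchange of the parties, and $(A,B)\mapsto(-A,-B)$.

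Put $\bar A=\int xA(x)\,dx$ and $\bar B=\int yB(y)\,dy$, and let $W=\bar A+\bar B$, so that $|W|\le1$. By Schur's lemma and exchange symmetry, $\mathbb E[WA(x)]=\mathbb E[WB(x)]=\kappa x$ for a number $\kappa$. Moreover,

$$2\kappa=\mathbb E|W|^2\ge4\,\mathbb E\,\bar A\cdot\bar B=4V/3>0.$$

For $0<t\le\kappa$, reweight the model by $1+tW_z/\kappa$. Sign symmetry preserves the normalization and the correlations. The marginals become $tx_z$ and $ty_z$. After flipping Bob's answer we have a local model for

$$\tau_{AB}=\frac14\Big(\mathbb 1\otimes\mathbb 1+t\,\sigma_z\otimes\mathbb 1-t\,\mathbb 1\otimes\sigma_z-V\sum_i\sigma_i\otimes\sigma_i\Big),$$

which is a state for small $t$.

For every Bloch vector $w$, response $A$ and real $c$,

$$-\int A(x)\,x\cdot(w+c\hat z)\,dx\le\tfrac12|w+c\hat z|\le\tfrac12\big(1+cw_z+c^2/2\big).$$

Averaging over an LHS model for $\rho_{AB}$ would give $\mu V-ct/3\le\frac12-c\mu t/2+c^2/4$. With $c=t(\mu-2/3)$ this reads

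$$\mu V+\frac{t^2}4\Big(\mu-\frac23\Big)^2\le\frac12 .$$

This fails at $\mu=K_G(3)/2>2/3$, and hence also for slightly smaller $\mu$. The strict violation survives when $dx$ is approximated by finitely many settings. ∎

**Verification of Eq. (6).** Let $H$ be traceless Hermitian with eigenvalues $\beta_i$, and let $Y:\mathbb C^r\to\mathbb C^d$ be a Haar-random isometry. For $|\theta|\,\|H\|\le0.61$,

$$\mathbb E\exp\big(\theta d\operatorname{tr}Y^\dagger HY\big)\le\prod_i(1-\theta\beta_i)^{-r}\le\exp\big(\theta^2r\operatorname{tr}H^2\big).\tag{12}$$

For the first inequality, write a standard complex Gaussian $d\times r$ matrix as $G=Y(G^\dagger G)^{1/2}$. The two factors are independent, so $\mathbb E[\operatorname{tr}G^\dagger HG\mid Y]=d\operatorname{tr}Y^\dagger HY$, and Jensen's inequality applies. The second inequality uses $-\ln(1-y)\le y+y^2$ for $y\le0.61$.

For a projector $Q$, take $H=Q-(\operatorname{tr}Q/d)\mathbb 1$. Then $\|H\|\le1$ and $\operatorname{tr}H^2\le d/4$. With $r=1$ and $\theta=\sqrt{(\ln d)/d}<0.61$, Eq. (12) gives

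$$\int\max_k\langle u_k|H|u_k\rangle\,dU\le\frac{\ln d+\theta^2d/4}{\theta d}=\frac54\sqrt{\frac{\ln d}d}.$$

By Eq. (5), $\operatorname{tr}QR\le1+\frac54(d+1)\sqrt{(\ln d)/d}\le1+2\sqrt{d\ln d}$. Maximizing over $Q$ proves Eq. (6). ∎

**Choice of the measurements in Eq. (7).** From now on $d$ is large, $\ell=\ln d$, and $C$ denotes absolute constants that may change between occurrences. For real $N\times N$ arrays put

$$\langle t,u\rangle=\frac1N\sum_{a,x}t(a|x)u(a|x),\qquad\|t\|_2^2=\langle t,t\rangle,\qquad\|t\|_1=\frac1N\sum_{a,x}|t(a|x)|.$$

Let $t^\circ$ be $t$ with its mean over $a$ subtracted for each $x$. Define $X_t=\sum_{a,x}t^\circ(a|x)\Pi_{a|x}$.

**Lemma.** *There are measurements $\Pi_{a|x}$ and an absolute constant $C_1\ge1$ such that, for every set $J$ of pairs $(a,x)$ and every array $t$:*

*(i) $\|\sum_J\Pi_{a|x}\|\le C_1(1+|J|/N)$;*

*(ii) $\|X_t\|\le C_1(\sqrt\ell\,\|t\|_2+\ell\,\|t\|_\infty)$;*

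*(iii) at most $\ell$ eigenvalues of $X_t$ exceed $C_1(\|t\|_2+\|t\|_\infty)$.*

**Proof.** Rotate a fixed measurement by $N$ independent Haar unitaries. Fix $t$ and a projector $Q$ of rank at most $r$. Equation (12) gives

$$\mathbb E\,e^{\theta d\operatorname{tr}QX_t}\le e^{\theta^2dr\|t\|_2^2}\qquad\text{for }|\theta|\le\frac1{4\|t\|_\infty}.$$

Let $\kappa\ge1$ and take $|\theta|=\min\{\sqrt\kappa/\|t\|_2,\,1/(4\|t\|_\infty)\}$. Then $|\operatorname{tr}QX_t|$ exceeds $r(2\sqrt\kappa\|t\|_2+8\kappa\|t\|_\infty)$ with probability at most $2e^{-\kappa dr}$.

Define the norm $\|X\|_{(r)}=\max|\operatorname{tr}QX|$, with the maximum over projectors of rank at most $r$. These projectors have a $1/8$-net in operator norm with at most $e^{8dr}$ elements. A difference of two of them has at most $r$ eigenvalues of each sign, so the maximum over the net is at least $\frac34\|X\|_{(r)}$. Replacing $\kappa$ by $10\kappa$, we obtain

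$$\Pr\Big[\|X_t\|_{(r)}>Cr\big(\sqrt\kappa\|t\|_2+\kappa\|t\|_\infty\big)\Big]\le e^{-\kappa dr}.\tag{13}$$

For (i), use $t=1_J$, $r=1$ and $\kappa=1+|J|/N$, noting that $\sum_J\Pi_{a|x}=X_t+(|J|/N)\mathbb 1$. The total failure probability is at most $e^{-d}(1+e^{-d/N})^{N^2}$, which tends to zero.

For (ii) and (iii), take a $1/2$-net of the unit ball of the norm $\sqrt\kappa\|t\|_2+\kappa\|t\|_\infty$. It needs at most $5^{N^2}\le e^{6.5d\ell}$ points. If $\kappa r\ge7\ell$, then with probability tending to one the bound in Eq. (13) holds for all $t$ at once, with $C$ doubled. The choice $(r,\kappa)=(1,7\ell)$ gives (ii), and $(r,\kappa)=(\lceil\ell\rceil,7)$ gives (iii). ∎

Property (i) with $|J|=N$ is the steering bound used in Theorem 3(b).

**Local model for Eq. (7).** The hidden variable $\alpha$ is uniform on $\{1,\dots,N\}^N$, and Alice answers $\alpha_x$. Fix a POVM $\{E_j\}$ of Bob with finitely many nonzero effects. Put

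$$w_j=\frac{\operatorname{tr}E_j}d,\qquad\omega_j=\frac{E_j}{\operatorname{tr}E_j},\qquad u_j(a|x)=N\operatorname{tr}(\omega_j\Pi_{a|x})-1.$$

The weights $w_j$ sum to one. Also $\sum_jw_ju_j=0$, $u_j=u_j^\circ$ and $\langle t,u_j\rangle=\operatorname{tr}\omega_jX_t$. We must reproduce $\operatorname{tr}(E_j\tau_{a|x})=w_j[1+\varepsilon u_j(a|x)]/N$.

It suffices to construct functions $h_j(\alpha)$ such that, for an absolute constant $C_0\ge1$,

$$\mathbb E[h_j\mid\alpha_x=a]=u_j(a|x),\qquad h_j\ge-C_0,\qquad\bar h:=\sum_jw_jh_j\le C_0.\tag{14}$$

Indeed, with $\varepsilon=1/(2C_0)$, the response $p(j|\alpha)=w_j[1+\varepsilon(h_j-\bar h)]$ is then nonnegative and normalized. It gives the required statistics because $\mathbb E[\bar h\mid\alpha_x]=0$.

The construction uses Riesz products from harmonic analysis. It is in the spirit of comparison theorems for subgaussian vectors [22], but does not rely on them.

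*Step 1: splitting off the large entries.* Let $y_j=(1+u_j-C_1)_+$ entrywise, and let $f_j=u_j-y_j^\circ$. Applying (i) to the support of $y_j$ gives $\|y_j\|_1\le C_1$. Also $\sum_jw_jy_j\le1$ entrywise, $f_j=f_j^\circ$, and $\|f_j\|_\infty\le C_1$. For every $t$,

$$\langle t,f_j\rangle\le\operatorname{tr}\omega_jX_t+2C_1\|t\|_\infty.$$

Taking $t=f_j$ and using (ii) gives $\|f_j\|_2^2\le C\ell$.

For fixed $t$, let $Q$ project onto the exceptional eigenvectors in (iii). Since $\sum_jw_j\operatorname{tr}\omega_jQ\le\ell/d$, the outcomes with $\operatorname{tr}\omega_jQ>1/\ell$ have weight at most $\ell^2/d$. For all other outcomes, (ii) and (iii) give $\langle t,f_j\rangle\le C(\|t\|_2+\|t\|_\infty)$.

Call a family $g_j(a|x)=\lambda_{j,x}f_j(a|x)$ *admissible* if the numbers $\lambda_{j,x}\in[0,1]$ are nondecreasing in $x$. Each $g_j$ is a convex combination of $0$ and the truncations $f_j1_{x\ge k}$. Apply the preceding bound to the $N$ truncations of $t$, and use $N\ell^2/d\le d^{-2/5}$. For a member $g$ of any admissible family, drawn with weights $w_j$, we obtain

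$$\|g\|_\infty\le C,\qquad\|g\|_2^2\le C\ell,\qquad\Pr\big[\langle t,g\rangle>C(\|t\|_2+\|t\|_\infty)\big]\le d^{-2/5}.\tag{15}$$

*Step 2: overlaps.* There is an absolute $c>0$ such that every admissible family obeys

$$\sum_{j,j'}w_jw_{j'}\,e^{c\langle g_j,g_{j'}\rangle}\le C.\tag{16}$$

To prove this, let $1\le z\le\ell/3$ and $s=\lfloor\ell/(3z)\rfloor$. Draw independent members $g^{(1)},\dots,g^{(s+1)}$, with partial sums $S_k$. By Eq. (15), outside an event of probability $sd^{-2/5}\le d^{-1/3}$,

$$\langle S_k,g^{(k+1)}\rangle\le C(\|S_k\|_2+k)\qquad\text{for all }k\le s.$$

Expanding $\|S_k\|_2^2$ shows that $D=\max_{k\le s}\|S_k\|_2$ then satisfies $D^2\le Cs\ell+Cs(D+s)$. Since $s\le\ell$, we get $D\le C\sqrt{s\ell}$. Hence $\langle S_s,g^{(s+1)}\rangle\le C\sqrt{s\ell}$. At least one of the $s$ overlaps $\langle g^{(i)},g^{(s+1)}\rangle$ is thus at most $C\sqrt{\ell/s}\le C_2z$, for an absolute $C_2$.

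Let $p$ be the probability that one independent pair has overlap above $C_2z$. Conditioning on $g^{(s+1)}$ and applying Jensen's inequality, all $s$ overlaps exceed $C_2z$ with probability at least $p^s$. So $p^s\le d^{-1/3}$, and $p\le e^{-z}$. For $z>\ell/3$ we have $p=0$ by Eq. (15), after enlarging $C_2$. This exponential tail gives Eq. (16) with $c=1/(2C_2)$.

*Step 3: simulating $f_j$.* Put $\eta=\min\{\sqrt c/2,\,1/C_1\}$. Let $\mathcal A$ be a set of outcomes with total weight $\beta>0$, and let $C_3\ge1$ be a constant to be fixed. For $j\in\mathcal A$ start from $L_j^{(0)}=1$, and write $Z^{(x)}=\sum_{j\in\mathcal A}w_jL_j^{(x)}$. Let $I_x$ be the indicator that $Z^{(k)}\le C_3\sqrt\beta$ for all $k<x$. Define recursively

$$\theta_{j,x}=\mathbb E\big[L_j^{(x-1)}I_x\big],\qquad\lambda_{j,x}=\frac1{\max\{1,2\theta_{j,x}\}},$$

$$L_j^{(x)}=L_j^{(x-1)}\big[1+\eta I_x\lambda_{j,x}f_j(\alpha_x|x)\big].$$

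Each $L_j^{(x)}$ is a nonnegative martingale of mean one. The numbers $\theta_{j,x}$ are nonincreasing in $x$. So $g_j=\lambda_{j,x}f_j$, extended by zero outside $\mathcal A$, is admissible. One step at most doubles $Z$, so $Z^{(N)}\le2C_3\sqrt\beta$ for every $\alpha$. By the martingale property,

$$\mathbb E\big[L_j^{(N)}\mid\alpha_x=a\big]=1+\eta\,\theta_{j,x}\lambda_{j,x}\,f_j(a|x).\tag{17}$$

The process $Z$ is a stopped version of the martingale $\sum_{j\in\mathcal A}w_j\prod_{k\le x}[1+\eta g_j(\alpha_k|k)]$, and stopping cannot increase the second moment. Independence of the $\alpha_k$, Hölder's inequality with exponents $4/3$ and $4$, and Eq. (16) give

$$\mathbb E\big(Z^{(N)}\big)^2\le\sum_{j,j'\in\mathcal A}w_jw_{j'}e^{\eta^2\langle g_j,g_{j'}\rangle}\le C\beta^{3/2},$$

with $C$ independent of $C_3$. When $I_N=0$, we have $Z^{(N-1)}=Z^{(N)}>C_3\sqrt\beta$. Therefore

$$\sum_{j\in\mathcal A}w_j(1-\theta_{j,N})=\mathbb E\big[Z^{(N)}(1-I_N)\big]\le\frac{C\beta}{C_3}\le\frac\beta4,$$

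once $C_3$ is large enough.

The outcomes with $\theta_{j,N}<1/2$ thus have weight at most $\beta/2$. Every other outcome has $\theta_{j,x}\lambda_{j,x}=1/2$ for all $x$, and for it we keep $L_j=L_j^{(N)}$. Start with the set of all outcomes, and repeat the construction on those left over until none remain. The weight at least halves in each round. By Eq. (17), the resulting functions satisfy

$$L_j\ge0,\qquad\mathbb E[L_j\mid\alpha_x=a]=1+\frac\eta2f_j(a|x),\qquad\sum_jw_jL_j\le2C_3\sum_{k\ge0}2^{-k/2}\le7C_3 .$$

*Step 4: simulating $y_j^\circ$.* Put $\bar y=\sum_jw_jy_j$. Its entries lie in $[0,1]$, and $\|\bar y\|_1\le C_1$. Let $I'_x$ be the indicator that $\sum_{k<x}\bar y(\alpha_k|k)\le2C_1$. Markov's inequality gives $\mathbb EI'_x\ge1/2$. Define

$$h'_j=\sum_x\frac{I'_x}{\mathbb EI'_x}\,y_j^\circ(\alpha_x|x).$$

The terms are martingale differences, so $\mathbb E[h'_j\mid\alpha_x=a]=y_j^\circ(a|x)$. Since $y_j\ge0$, we have $h'_j\ge-2\|y_j\|_1\ge-2C_1$. The stopping rule gives $\sum_jw_jh'_j\le2(2C_1+1)$.

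The functions $h_j=\frac2\eta(L_j-1)+h'_j$ now satisfy Eq. (14). The law of $\alpha$ and the constant $\varepsilon$ do not depend on Bob's POVM. This completes the proof of Theorem 3. ∎
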